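\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\fA}{\mathfrak A}

\begin{document}
\title[Bad cuts]{A Nonstandard Universe Need Not Have Bad Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that there are arbitrarily saturated nonstandard universes with no bad cuts, and that no nonstandard universe has a very bad cut. This answers two questions of Keisler and Leth.
\end{abstract}
\maketitle

\section{Introduction}

The unit interval contains a meager set of Lebesgue measure one. Keisler and Leth \cite{KL} studied the corresponding statement for a hyperfinite time line in an $\omega_1$-saturated nonstandard universe. The measure there is Loeb measure, and every additive cut $U$ gives a topology and so a notion of meagerness. The cut is \emph{good} if some $U$-meager set has measure one, and \emph{bad} otherwise. It is \emph{very bad} if all $U$-meager sets are null.

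Keisler and Leth showed that a bad cut is of type two, and that a cut of type two has uncountable cofinality and coinitiality. For each of these three properties they asked whether some nonstandard universe has no cut with that property. Two of the answers are negative. Shelah proved that every time line has a cut of uncountable cofinality and coinitiality, and Jin proved that cuts of type two always exist (see \cite{J2} for both results). Jin also constructed, in ZFC, a universe with bad cuts \cite{J1}, and showed that the $\aleph_1$-isomorphism property gives bad cuts in every time line and excludes very bad cuts \cite{J2}.

This left two questions from \cite{KL}, which to our knowledge have remained open. Does every nonstandard universe have a bad cut? (This is asked again in \cite{J2}, after Theorem 4.) Does any nonstandard universe have a very bad cut?

Both answers are negative, in ZFC. In Section 2 we extend an arbitrary nonstandard universe to a $\kappa$-saturated one in which all cuts are good. The main step covers a model by a very small hyperfinite set without filling any of its gaps whose two sides have the largest possible cofinality. In Section 3 we find, for each bad cut $U$ in any universe, a $U$-nowhere dense set of outer measure one.

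\section{The Construction}

Nonstandard universes are understood as in \cite[\S4.4]{CK} and are always $\omega_1$-saturated. A universe is \emph{$\kappa$-saturated} if every family of fewer than $\kappa$ internal sets with the finite intersection property has a common element. For a hyperfinite set $x$ we write $|x|$ for its internal size. External cardinality is denoted by $\operatorname{card}$.

A \emph{time line} is a set $\cH=\{1,\dots,H\}$ with $H$ nonstandard. It carries the Loeb measure obtained from $A\mapsto |A|/H$. A \emph{cut} in $\cH$ is a nonempty initial segment $U\subseteq\cH$ which is closed under addition. A set $O\subseteq \cH$ is \emph{$U$-open} if for each $a\in O$ there is $y\in\cH\setminus U$ with $\{z\in\cH:|z-a|<y\}\subseteq O$. The terms \emph{$U$-nowhere dense} and \emph{$U$-meager} refer to this topology.

A \emph{crossing sequence} of $U$ is a strictly increasing internal function $f:\{1,\dots,L\}\to\cH$ whose range meets $U$ in a cofinal subset of $U$.

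We use the following results of Keisler and Leth.

\begin{theorem}\label{KLthm}
Let $U$ be a cut in a time line $\cH$.
\begin{enumerate}
\item $U$ is bad if and only if, for every crossing sequence $f$ of $U$, the internal sum $\sum_{m=1}^{L-1}f(m)/f(m+1)$ exceeds all standard numbers.
\item If $U$ is bad, then $\cH\setminus U$ has no countable coinitial subset.
\end{enumerate}
\end{theorem}

Part (1) is contained in \cite[Proposition 4.5]{KL} and is restated as \cite[Lemma 3]{J2}. For part (2) see \cite{KL} or the introduction of \cite{J2}. It is needed only in Section 3.

It is convenient to take logarithms. Given $U\subseteq\cH$, put
\begin{gather}\label{log}
\ell=\lfloor\log_2H\rfloor,\qquad I=\{v\in{}^*\N:2^v\in U\}.
\end{gather}
Then $I$ is an initial segment of ${}^*\N$ which contains $0$, is closed under successor, and does not contain $\ell$. The \emph{weight} of an internal set $D=\{v_1<\dots<v_L\}$ is $\sum_{m=1}^{L-1}2^{-(v_{m+1}-v_m)}$.

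\begin{fact}\label{cross}
Let $D\subseteq[0,\ell]$ be internal and of weight at most $1$. If $D\cap I$ is cofinal in $I$, or $D\setminus I$ is coinitial in ${}^*\N\setminus I$, then $U$ is good.
\end{fact}

\begin{proof}
The second alternative implies the first. Indeed, if some $v\in I$ lay above all of $D\cap I$, then the least member of $D$ above $v$ would be the least member of $D\setminus I$, and hence of ${}^*\N\setminus I$. There is no such member, as $I$ is closed under successor.

Under the first alternative, the increasing enumeration of $\{2^v:v\in D\}$ is a crossing sequence of $U$. Its sum in Theorem \ref{KLthm} is the weight of $D$.
\end{proof}

\begin{theorem}\label{main}
For every uncountable cardinal $\kappa$, every nonstandard universe has a $\kappa$-saturated bounded elementary extension in which every cut in every time line is good.
\end{theorem}

\begin{proof}
We begin with some conventions.

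Let $S_0$ be the base set of the standard superstructure, and let $S_{n+1}=S_n\cup\mathcal P(S_n)$. Let $\fA$ be the many-sorted structure with sorts $S_n$, and with a symbol for every relation on a finite product of sorts and for every function from such a product to a sort. Its language has size at most $\operatorname{card}(\fA)$. By a \emph{model} we mean an elementary extension of $\fA$. The internal objects of a nonstandard universe form a model. Conversely, the Mostowski collapse turns an $\omega_1$-saturated model into the internal part of a nonstandard universe (see \cite[\S4.4]{CK}). So it is enough to work with models.

We keep the word ``internal'' for the sets and functions of a model $M$, and write $\N^M$ for its natural numbers. All extensions are elementary. An internal set of $M$ is also an internal set of any extension, where it may acquire new elements. Since $\fA$ has Skolem functions, for any element $x$ of an extension of $M$ the closure $M(x)$ of $M\cup\{x\}$ under the function symbols is a model, of the same cardinality as $M$.

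Let $\mu\ge\kappa$ be at least the cardinality of the model of internal objects of the given universe, and put $\theta=(2^\mu)^+$. Thus $\theta$ is regular and $\theta^{<\kappa}=\theta$.

Suppose $M\prec N$. A number $y\in\N^N$ splits $\N^M$ into the two sets
\begin{gather*}
L_y=\{a\in\N^M:a\le y\},\qquad R_y=\{a\in\N^M:a>y\}.
\end{gather*}
Call $y$ \emph{tame over $M$} if $L_y$ has a cofinal subset of cardinality $<\theta$, or $R_y$ has a coinitial subset of cardinality $<\theta$. This includes the case $R_y=\emptyset$. Call $N$ a \emph{tame extension} of $M$ if every $y\in\N^N$ is tame over $M$.

\begin{fact}\label{tame}
\leavevmode
\begin{enumerate}
\item A tame extension of a tame extension of $M$ is tame over $M$.
\item In a continuous chain of models in which each successor is tame over its predecessor, the union and all the members are tame over every earlier member.
\item An ultrapower of $M$ over an index set of cardinality $<\theta$ is tame over $M$.
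\item Let $\mathcal F$ be a family of fewer than $\theta$ internal sets of $M$ with the finite intersection property. Then $\mathcal F$ has a common element in some tame extension of $M$ of the same cardinality as $M$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Let $N$ be tame over $M$ and let $y$ be tame over $N$. Below, $L_y$ and $R_y$ are computed in $\N^M$.

Suppose first that $B$ is cofinal in $\{b\in\N^N:b\le y\}$ and $\operatorname{card}(B)<\theta$. If some $b\in B$ is an upper bound of $L_y$, then $L_y=L_b$, and $y$ is tame over $M$ because $b$ is. Otherwise choose, for each $b\in B$, a member of $L_y$ above $b$. The chosen members are cofinal in $L_y$.

Suppose next that $B$ is coinitial in $\{b\in\N^N:b>y\}$ and $\operatorname{card}(B)<\theta$. If some $b\in B$ is a lower bound of $R_y$, then $R_y=R_{b-1}$ and we are done as before. Otherwise choose, for each $b\in B$, a member of $R_y$ below $b$. These are coinitial in $R_y$.

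(2) This follows from (1) by induction along the chain. At a limit, each number already belongs to an earlier model.

(3) Let $y$ be represented by a function with range $A\subseteq\N^M$, so that $\operatorname{card}(A)<\theta$. If $y$ is not tame, there are $a\in L_y$ strictly above all of $A\cap L_y$ and $b\in R_y$ strictly below all of $A\cap R_y$. No value of the function lies in $[a,b]$, although $a\le y<b$. This contradicts {\L}o\'s's theorem.

(4) Let $J$ be the set of nonempty finite subfamilies of $\mathcal F$. Take an ultrafilter over $J$ which contains $\{j:F\in j\}$ for each $F\in\mathcal F$. Let $y$ be the element of the ultrapower represented by a function which picks a point of $\bigcap j$ for each $j$. By (3), $M(y)$ is as required.
\end{proof}

The argument for (3) is well known. It is used, for example, in \cite{KS} to keep a gap of length $\lambda^+$ unfilled in an ultrapower over $\lambda$.

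The next claim is the heart of the proof. It realizes a certain type of size $\theta$, to which Fact \ref{tame}(4) does not apply. Building a type out of sets which are large in a prescribed sense is a method familiar from Shelah's work, for instance \cite{Sh}.

\begin{claim}\label{cover}
Let $M$ be a model of cardinality $\theta$ and let $h\in\N^M$. There are a tame extension $N$ of $M$ of cardinality $\theta$ and an internal set $x\subseteq[0,h]$ of $N$ such that
\begin{enumerate}
\item every $c\in\N^M$ with $c\le h$ belongs to $x$;
\item $|x|$ is smaller than every nonstandard member of $\N^M$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $P\in M$ be the internal power set of $[0,h]$. In any extension of $M$, and for a standard $n$, call an internal set $\Phi\subseteq P$ \emph{$n$-large} if
\begin{gather*}
(\forall s\in P)\,\bigl(|s|\le n\ \rightarrow\ (\exists z\in\Phi)\ s\subseteq z\bigr).
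\end{gather*}
This is a first order property of $\Phi$, so it does not change in further extensions. Call $\Phi$ \emph{large} if it is $n$-large for all standard $n$.

List as $\langle\tau_\xi:\xi<\theta\rangle$ all internal functions of $M$ from $P$ to $\N^M$. We define a continuous chain $\langle M_\xi:\xi\le\theta\rangle$ of tame extensions of $M$ and a continuous increasing sequence $\langle\Sigma_\xi:\xi\le\theta\rangle$. Each $\Sigma_\xi$ will be a family of large internal sets of $M_\xi$, closed under finite intersections, with $\operatorname{card}(\Sigma_\xi)\le\operatorname{card}(\xi)+\aleph_0$.

Let $M_0$ be an ultrapower of $M$ by a nonprincipal ultrafilter over $\omega$, and let $e$ be the number represented by the identity. Then $e$ is nonstandard and is below every nonstandard member of $\N^M$. The only member of $\Sigma_0$ is the large set $\{z\in P:|z|\le e\}$. At limit stages take unions.

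Suppose $M_\xi$ and $\Sigma_\xi$ are given, and write $\tau=\tau_\xi$. For $\Phi\in\Sigma_\xi$ and $n<\omega$ define in $M_\xi$
\begin{gather}\label{least}
a(\Phi,n)=\min\bigl\{a:\{z\in\Phi:\tau(z)\le a\}\text{ is $n$-large}\bigr\}.
\end{gather}
The set on the right is internal, and it contains the maximum of $\tau$ on the hyperfinite set $P$. So the minimum exists. Let $A_\xi$ be the set of all the numbers $a(\Phi,n)$. It is nonempty and has cardinality $<\theta$.

Take an ultrafilter over $A_\xi$ which contains $\{a'\in A_\xi:a'\ge a\}$ for every $a\in A_\xi$. Let $M_{\xi+1}$ be the corresponding ultrapower of $M_\xi$, and let $b_\xi$ be the number represented by the identity. By Fact \ref{tame}, $M_{\xi+1}$ is tame over $M$. For $c\in\N^{M_\xi}$ we have
\begin{gather}\label{sup}
c\le b_\xi\iff c\le a\text{ for some }a\in A_\xi.
\end{gather}
Let $\Sigma_{\xi+1}$ consist of the members of $\Sigma_\xi$ and the sets
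\begin{gather}\label{new}
\{z\in\Psi:a\le\tau(z)\le b_\xi\}\qquad(\Psi\in\Sigma_\xi,\ a\in A_\xi).
\end{gather}
This family is closed under finite intersections and has the required cardinality.

We check, in $M_{\xi+1}$, that the set \eqref{new} is large. Say $a=a(\Phi,n)$. By the minimality in \eqref{least} there is $s_0\in P$ with $|s_0|\le n$ such that $\tau(z)\ge a$ whenever $s_0\subseteq z\in\Phi$. Let $m$ be standard and let $s\in P$ have size at most $m$. Put $a'=a(\Phi\cap\Psi,m+n)$. There is $z\in\Phi\cap\Psi$ with $s\cup s_0\subseteq z$ and $\tau(z)\le a'$. Now $a'\le b_\xi$ by \eqref{sup}, and $\tau(z)\ge a$ by the choice of $s_0$. Thus $z$ is a superset of $s$ which belongs to \eqref{new}. This completes the recursion.

All members of $\Sigma_\theta$ are large. Therefore $\Sigma_\theta$, together with the sets $\{z\in P:c\in z\}$ for $c\in\N^M$, $c\le h$, has the finite intersection property. Let $x$ be a common element of all these sets in some extension of $M_\theta$, and let $N=M(x)$. Clause (1) holds, and so does (2), because $|x|\le e$.

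It remains to see that $N$ is tame over $M$. Every $y\in\N^N$ is the value of a term at $x$ and parameters from $M$, so $y=\tau_\xi(x)$ for some $\xi<\theta$. By \eqref{new}, $a\le y\le b_\xi$ for all $a\in A_\xi$. By \eqref{sup}, then, $y$ and $b_\xi$ split $\N^M$ in the same way. As $b_\xi$ is tame over $M$, so is $y$.
\end{proof}

We now construct the universe. Let $N_0$ be an extension of cardinality $\theta$ of the given model. By induction on $\alpha<\theta^+$ define a continuous chain of models $N_\alpha$ of cardinality $\theta$ so that:
\begin{enumerate}
\item[(a)] $N_{\alpha+1}$ is tame over $N_\alpha$;
\item[(b)] every family of fewer than $\kappa$ internal sets of $N_\alpha$ with the finite intersection property has a common element in $N_{\alpha+1}$;
\item[(c)] for every $h\in\N^{N_\alpha}$ there is an internal $x\subseteq[0,h]$ in $N_{\alpha+1}$ which contains all members of $\N^{N_\alpha}$ up to $h$, and whose size is below every nonstandard member of $\N^{N_\alpha}$.
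\end{enumerate}
Since $\theta^{<\kappa}=\theta$, clauses (b) and (c) list only $\theta$ tasks. Carry them out one at a time along a continuous chain of length $\theta$, using Fact \ref{tame}(4) and Claim \ref{cover}, and let $N_{\alpha+1}$ be the union. Clause (a) follows from Fact \ref{tame}(2).

Let $N=\bigcup_{\alpha<\theta^+}N_\alpha$. By (b) it is $\kappa$-saturated, and by Fact \ref{tame}(2) it is tame over every $N_\alpha$.

The next claim uses reflection to a limit stage of the chain, as in the constructions of \cite{Sh} and \cite{KSch}.

\begin{claim}\label{side}
For every initial segment $I$ of $\N^N$ there is $\alpha<\theta^+$ such that $I\cap N_\alpha$ is cofinal in $I$, or $\N^{N_\alpha}\setminus I$ is coinitial in $\N^N\setminus I$.
\end{claim}

\begin{proof}
Otherwise there are, for each $\alpha<\theta^+$, a number $a_\alpha\in I$ strictly above all of $I\cap N_\alpha$ and a number $b_\alpha\notin I$ strictly below all of $\N^{N_\alpha}\setminus I$. Choose $\delta<\theta^+$ of cofinality $\theta$ such that $a_\alpha,b_\alpha\in N_\delta$ for all $\alpha<\delta$.

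A subset of $N_\delta$ of cardinality $<\theta$ is contained in some $N_\alpha$ with $\alpha<\delta$. So it can be neither a cofinal subset of $I\cap N_\delta$ nor a coinitial subset of $\N^{N_\delta}\setminus I$. But these are the two sets into which $a_\delta$ splits $\N^{N_\delta}$. Thus $a_\delta$ is not tame over $N_\delta$, a contradiction.
\end{proof}

\begin{claim}
Every cut $U$ in a time line of $N$ is good.
\end{claim}

\begin{proof}
Let $\ell$ and $I$ be as in \eqref{log}. We look for a set $D$ as in Fact \ref{cross}. Two cases are immediate, and are covered already by \cite{KL}. If $\{v+n:n<\omega\}$ is cofinal in $I$ for some $v\in I$, take
\begin{gather*}
D=\{v+j^2:j\in\N^N\}\cap[0,\ell].
\end{gather*}
If $\{w-n:n<\omega\}$ is coinitial in $\N^N\setminus I$ for some $w\notin I$, we may assume $w\le\ell$, and we take
\begin{gather*}
D=\{w-j^2:j\in\N^N,\ j^2\le w\}.
\end{gather*}
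Both sets have weight at most $\sum_j2^{-(2j+1)}<1$.

Assume that neither case holds. Fix $\alpha$ as in Claim \ref{side}, increasing it so that $\ell\in N_\alpha$. Let $x$ be given by (c) for $h=\ell$. Put $d=|x|$ and
\begin{gather*}
D=\{d\lfloor a/d\rfloor:a\in x\}.
\end{gather*}
This internal subset of $[0,\ell]$ has at most $d$ elements, and they are at least $d$ apart. Its weight is therefore at most $d\,2^{-d}\le1$.

Suppose $I\cap N_\alpha$ is cofinal in $I$, and let $v\in I$. Since the first case fails, there are $a,a'\in I\cap N_\alpha$ with $v\le a<a'$ and $a'-a$ nonstandard. By (c), $a'\in x$ and $a'-a>d$. Hence $d\lfloor a'/d\rfloor$ is a member of $D$ in $(a,a']$. This shows that $D\cap I$ is cofinal in $I$.

Suppose instead that $\N^{N_\alpha}\setminus I$ is coinitial in $\N^N\setminus I$, and let $w\notin I$. Since the second case fails, there are $a,a'\in\N^{N_\alpha}\setminus I$ with $a<a'\le\min(w,\ell)$ and $a'-a$ nonstandard. Again $D$ meets $(a,a']$. This shows that $D\setminus I$ is coinitial in $\N^N\setminus I$.

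In either event $U$ is good by Fact \ref{cross}.
\end{proof}

Thus $N$ is the required extension.
\end{proof}

\section{The Nowhere Dense Set}

From now on we work in an arbitrary nonstandard universe. The Loeb outer measure of a subset of a hyperfinite set is the infimum of the standard parts of the densities of its internal supersets. Like any outer measure induced by a measure, it is continuous along increasing countable unions.

Jin \cite[Theorem 5 and Corollary 6]{J2} derived the following theorem from the $\aleph_1$-isomorphism property. Our proof starts instead from a Vitali selector, which is then rescaled and repeated periodically.

\begin{theorem}\label{very}
If $U$ is a bad cut in a time line $\cH$, then some $U$-nowhere dense subset of $\cH$ has Loeb outer measure one. Consequently there are no very bad cuts.
\end{theorem}

\begin{proof}
Call a nonempty interval $J\subseteq\cH$ \emph{long} if $|J|\notin U$. Since $U$ is closed under addition, a long interval cannot be covered by finitely many intervals which are not long. Call $X\subseteq\cH$ \emph{thin} if every long interval contains a long interval disjoint from $X$.

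\begin{fact}\label{thin}
Thin sets are $U$-nowhere dense, and a countable union of thin sets is thin.
\end{fact}

\begin{proof}
Every nonempty $U$-open set contains a long interval. Conversely, a long interval $[p,q]$ contains the set of all $z\in[p,q]$ for which both $[p,z]$ and $[z,q]$ are long. This set is $U$-open and contains the midpoint. The first assertion follows.

Let $X_m$ be thin for $m<\omega$ and let $J$ be long. Choose long intervals $J\supseteq J_0\supseteq J_1\supseteq\cdots$ with $J_m\cap X_m=\emptyset$. By Theorem \ref{KLthm}(2) there is $y\in\cH\setminus U$ with $y\le|J_m|$ for all $m$. By $\omega_1$-saturation some interval with $y$ elements is contained in all the $J_m$.
\end{proof}

So it suffices to find, for a given standard $\varepsilon>0$, a thin set of outer measure greater than $1-\varepsilon$. Let $\ell$ and $I$ be as in \eqref{log}.

\begin{claim}\label{scale}
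There are $v\in I$ and a nonstandard $k$ such that $v+k\notin I$ and $nk<\ell-v$ for all standard $n$.
\end{claim}

\begin{proof}
The set $D=\{\ell-j^2:j\in{}^*\N,\ j^2\le\ell\}$ has weight less than $1$. As $U$ is bad, Fact \ref{cross} gives $v'\in I$ strictly above all of $D\cap I$. Let $w=\ell-j^2$ be the least member of $D$ with $w\ge v'$. Then $w\notin I$, while $v=\max\{0,\ell-(j+1)^2\}$ belongs to $I$.

Put $k=w-v$. It is nonstandard because $I$ is closed under successor. As $k\le2j+1$, the number $j$ is nonstandard too. Hence $nk<j^2\le\ell-v$ for all standard $n$.
\end{proof}

Fix such $v$ and $k$. Put $r=\ell-v$ and $\Omega=[0,2^r)$. For standard $n$ let
\begin{gather*}
\pi_n:\Omega\to[0,2^{r-nk}),\qquad\pi_n(a)=\lfloor a/2^{nk}\rfloor.
\end{gather*}
Declare $a,b\in\Omega$ equivalent if $\pi_n(a)=\pi_n(b)$ for some standard $n$. Let $R$ contain exactly one point of each class, and put $R_n=\pi_n[R]$.

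The sets $\pi_n^{-1}[R_n]$ increase with $n$ and their union is $\Omega$. Fix a standard $n\ge1$ for which the outer measure $\rho$ of $\pi_n^{-1}[R_n]$ in $\Omega$ is greater than $1-\varepsilon$, and define
\begin{gather*}
X=\bigl\{a\in\cH:\ \bigl(\lfloor a/2^v\rfloor\bmod 2^{r-nk}\bigr)\in R_n\bigr\}.
\end{gather*}

\begin{claim}
$X$ is thin.
\end{claim}

\begin{proof}
The map $\pi_{n+1}$ is one-to-one on $R$. Therefore $R_n$ has at most one point in each interval $[i2^k,(i+1)2^k)$. Since $r-nk\ge k$, it follows that the part of $X$ in each block $[i2^{v+k},(i+1)2^{v+k})$ is contained in a single interval with $2^v$ elements.

Let $J$ be long. As $2^{v+k}\notin U$, we may shrink $J$ to a long interval with at most $2^{v+k}$ elements. Then $J$ meets at most two blocks, so $X\cap J$ is covered by two intervals of size $2^v\in U$. Removing them from $J$ leaves at most three intervals, and one of these is long.
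\end{proof}

\begin{claim}
The outer measure of $X$ in $\cH$ is at least $\rho$.
\end{claim}

\begin{proof}
Let $A$ be internal with $X\subseteq A\subseteq\cH$. Put $p=2^{\ell-nk}$. Since $nk$ is nonstandard, $p/H$ is infinitesimal. The progressions
\begin{gather*}
\{ip+2^vt+u:\ 0\le t<2^{r-nk}\}\qquad(1\le i<\lfloor H/p\rfloor,\ \ 0\le u<2^v)
\end{gather*}
are pairwise disjoint subsets of $\cH$, and they cover all but at most $2p$ of its points. By averaging, there are $i$ and $u$ for which the internal set
\begin{gather*}
B=\{t<2^{r-nk}:ip+2^vt+u\in A\}
\end{gather*}
has density at most $|A|/(H-2p)$ in $[0,2^{r-nk})$.

By the definition of $X$ we have $R_n\subseteq B$. So $\pi_n^{-1}[B]$ is an internal superset of $\pi_n^{-1}[R_n]$, and its density in $\Omega$ equals the density of $B$. The standard part of $|A|/H$ is therefore at least $\rho$.
\end{proof}

Take the union of the sets $X$ obtained for $\varepsilon=1/m$, $m\ge1$. It has outer measure one, and it is $U$-nowhere dense by Fact \ref{thin}.
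\end{proof}

\end{document}
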